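\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[A short proof of partial rigidity]{A short proof of partial rigidity for degenerate CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth CR mapping from a strictly pseudoconvex hypersurface $M\subset\bC^{n+1}$ into a sphere. A theorem of Ebenfelt places $f(M)$ in a complex plane of dimension $n+d+k+1$. Here $d$ is the total rank of the CR second fundamental form and its covariant derivatives, and the defect $k$, assumed less than $n$, is computed from the individual ranks. We prove this theorem using the Leibniz rule, Gaussian elimination, and a count of multi-indices. The proof also shows that the hypothesis $k<n$ can be dropped, that $M$ need only be Levi nondegenerate, and that $f$ need not map into a sphere. An example shows that the bound is attained for arbitrarily large $k$.
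\end{abstract}

\maketitle

\section{Introduction}

Let $\bS^N$ be the unit sphere in $\bC^{N+1}$, the superscript being the CR dimension. A CR mapping into $\bS^N$ often has its image in a complex affine plane of much smaller dimension than the ambient space. The first results of this kind, due to Webster \cite{Web79}, Faran \cite{Far86} and Huang \cite{Hua99}, concern mappings $\bS^n\to\bS^N$ with $N<2n$. The gap conjecture of Huang, Ji and Yin \cite{HJY09} predicts the further codimensions in which this \emph{partial rigidity} occurs. For a general strictly pseudoconvex source, Ebenfelt, Huang and Zaitsev \cite{EHZ04} derived partial rigidity from a bound on the degeneracy of the mapping; see \cite{BEH08}, \cite{ES10} for hyperquadric targets. Ebenfelt \cite{Ebe13} extended the result of \cite{EHZ04} to a much larger range of ranks. His theorem enters the reduction \cite{Ebe17} of the gap conjecture to a conjecture on sums of squares, for which Wang, Yue and Zhou \cite{WYZ26} have recently announced a proof. The purpose of this paper is to give a short and elementary proof of Ebenfelt's theorem.

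To state it, let $M\subset\bC^{n+1}$, $n\geq1$, be a smooth real hypersurface and $f\colon M\to\bS^N$ a smooth CR mapping. Choose a local basis $L_1,\ldots,L_n$ of the $(1,0)$-vector fields tangent to $M$, and write $L^J=L_1^{J_1}\cdots L_n^{J_n}$ for $J\in\bZ_+^n$, where $\bZ_+=\{0,1,2,\ldots\}$. With the defining function $\hat\rho=\|Z\|^2-1$ of the sphere we have $\hat\rho_{\bar Z}\circ f=f$. The degeneracy spaces of Lamel \cite{Lam01}, and the dimensions used in \cite{Ebe13}, are therefore
\[
\hat E_l(p):=\Span_\bC\{L^Jf(p)\colon |J|\leq l\},\qquad
d_l(p):=\dim \hat E_l(p)/\hat E_1(p).
\]
In particular $d_1=0$. For $l\geq2$, the $d_l$ are the ranks of the CR second fundamental form and its covariant derivatives, but we shall not need this interpretation.

\begin{Thm}[{\cite[Theorem 1.1]{Ebe13}}]\label{Main}
Suppose that $M\subset\bC^{n+1}$ is connected and strictly pseudoconvex, and that $f\colon M\to\bS^N$ is a smooth CR mapping. Suppose that on some nonempty open set $U\subset M$ the $d_l$ are constant, with $d_l=d$ for all $l\geq l_0$. Let $k_2,\ldots,k_{l_0}\in\{0,\ldots,n-1\}$ satisfy
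\[
d_l-d_{l-1}<\sum_{j=0}^{k_l}(n-j)\quad(2\leq l\leq l_0),\qquad
k:=\sum_{l=2}^{l_0}k_l<n.
\]
Then $f(M)$ lies in a complex plane of dimension at most $n+d+k+1$.
\end{Thm}

The only earlier proof known to us is the original one. It differentiates the Chern--Moser structure equations in adapted coframes, and it rests on a lemma about polynomial identities that is proved with primary decomposition and Noetherian operators. None of these tools is needed below. The argument also gives a more general statement. For any smooth CR mapping $f\colon M\to\bC^{N+1}$, put $F:=(1,f)\colon M\to\bC^{N+2}$ and
\[
V_l(p):=\Span_\bC\{L^JF(p)\colon |J|\leq l\},\qquad
h_l(p):=\dim V_l(p)/V_{l-1}(p).
\]

\begin{Thm}\label{General}
Suppose that $M\subset\bC^{n+1}$ is connected and Levi nondegenerate, and that $f\colon M\to\bC^{N+1}$ is a smooth CR mapping. Suppose that on some nonempty open set $U\subset M$ the $h_l$, $l\geq 2$, are constant, with $h_l=0$ for all $l>l_0$. Let $k_2,\ldots,k_{l_0}\in\{0,\ldots,n-1\}$ satisfy
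\begin{equation}\label{cond}
h_l<\sum_{j=0}^{k_l}(n-j)\qquad(2\leq l\leq l_0).
\end{equation}
Then $f(M)$ lies in a complex plane of dimension at most
\[
n+1+\sum_{l=2}^{l_0}(h_l+k_l).
\]
\end{Thm}

If $f$ maps into a sphere, then $h_l=d_l-d_{l-1}$ for $l\geq2$, as we check in Section~\ref{prelim}. Thus Theorem~\ref{General} contains Theorem~\ref{Main} and shows that the condition $k<n$ is unnecessary. Section~\ref{example} gives mappings between spheres that attain the bound with $k$ arbitrarily large.

The idea of the proof is as follows. Let $T$ be a vector field transversal to the complex tangent space. We list the derivatives $L^JT^sF$ in a suitable order and keep those that are independent of their predecessors. They form a basis of the linear span of the image of $F$. Applying a $(0,1)$-vector field to a linear relation trades an $L_\beta$ for a $T$. Consequently, if $L^JT^{s+1}F$ is kept, then so are all $n$ derivatives $L_\beta L^JT^sF$. Since few derivatives with $s=0$ are kept, at most $k+1$ are kept with $s=1$, and none with $s\geq2$.

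We conclude the introduction by recording the origins of these ideas.

\begin{Rem}
For a spherical source, the image of a degenerate mapping has been estimated before by trading tangential derivatives for transversal ones. See della Sala, Lamel, Reiter and Son \cite[Lemma 3]{dSLRS22}, who trace the argument back to \cite{HJY14} and \cite{Hua99}. Gao and Ng \cite{GN24} bound the span of a holomorphic mapping in terms of the spans of its restrictions to hyperplanes, which are the Segre varieties of the sphere. They use Green's restriction theorem \cite{Gre89}, which was applied to CR mappings in \cite{GLV14}.

Our Lemma~\ref{exchange} is modeled on the Borel-fixedness of generic initial ideals \cite{Gal74}, and on its version for spaces of holomorphic functions due to Grundmeier and Lebl \cite{GL16}. In place of a generic linear change of coordinates, which does not preserve a general $M$, we use the Levi form. The count that gives \eqref{count} is an elementary case of Macaulay's estimate \cite{Mac27}; compare \cite[Proposition 3]{GH15} and \cite[Section 2]{WYZ26}. None of these results is used in the proof. The only substantial theorem we quote is Lewy's extension theorem, which serves, as one-sided extension does in \cite{Ebe13}, to pass from $U$ to $M$.
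\end{Rem}

\section{Preliminaries}\label{prelim}

The $(1,0)$-vector fields on $M$ are closed under brackets. Hence $V_l(p)$ is the span of all vectors $Y_1\cdots Y_jF(p)$, where $0\le j\leq l$ and the $Y_i$ are $(1,0)$-vector fields. In particular, it does not depend on the basis $L_1,\ldots,L_n$. The same is true of $\hat E_l(p)$.

Suppose that $f$ maps into $\bS^N$. Deleting the first coordinate maps $V_l(p)$ onto $\hat E_l(p)$. Since $L_\alpha\bar f=0$, applying $L^J$ to the identity $1=f\cdot\bar f$ shows that every $(v_0,v)\in V_l(p)$ satisfies $v_0=v\cdot\bar f(p)$. The map $V_l(p)\to\hat E_l(p)$ is therefore also injective. Thus $h_l=d_l-d_{l-1}$ for $l\geq 2$, and $\sum_{l=2}^{l_0}h_l=d$. This reduces Theorem~\ref{Main} to Theorem~\ref{General}.

From now on $M$, $f$ and $U$ are as in Theorem~\ref{General}. We shall use the following standard fact.
\begin{quote}
\emph{A smooth CR function $u$ on $M$ that vanishes on a nonempty open subset vanishes identically.}
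\end{quote}
Indeed, by Lewy's theorem (\cite{Lew56}, \cite[Theorem 2.6.13]{Hor90}), near each point $q$ at which the Levi form is nonzero, $u$ is the continuous boundary value of a holomorphic function on a connected one-sided neighborhood of $q$. If $q$ is in the closure of the interior of $\{u=0\}$, this function vanishes on an open piece of the boundary, hence identically. So the interior of $\{u=0\}$ is closed in the connected manifold $M$.

Applying this to $u=\ell\circ f$ with $\ell$ complex affine, we see that every complex plane containing $f(U)$ contains $f(M)$. We may therefore shrink $U$ freely.

In particular, we may number the coordinates $(z_1,\ldots,z_n,w)$ so that a real defining function $\rho$ of $M$ satisfies $\rho_w\neq0$ on $U$. Greek indices $\alpha,\beta$ will run from $1$ to $n$. The vector fields
\begin{equation}\label{frame}
L_\alpha:=\pd{z_\alpha}-\frac{\rho_{z_\alpha}}{\rho_w}\pd{w},\qquad
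S_\alpha:=\pd{\bar z_\alpha}-\frac{\rho_{\bar z_\alpha}}{\rho_w}\pd{w},\qquad
T:=\pd{\bar w}-\frac{\rho_{\bar w}}{\rho_w}\pd{w}
\end{equation}
are tangent to $M$ and dual to $dz_\alpha$, $d\bar z_\alpha$, $d\bar w$. Hence they form a frame for $\bC TM$ over $U$. They \emph{commute}, because each bracket annihilates the functions $z_\alpha$, $\bar z_\alpha$, $\bar w$. The $L_\alpha$ are a basis of the $(1,0)$-vector fields, and their conjugates are
\begin{equation}\label{Lbar}
\bar L_\alpha=S_\alpha-a_\alpha T,\qquad a_\alpha:=\rho_{\bar z_\alpha}/\rho_{\bar w}.
\end{equation}
Thus $[\bar L_\alpha,L_\beta]=(L_\beta a_\alpha)T$, and Levi nondegeneracy says that the matrix $(L_\beta a_\alpha)$ is invertible. We define another basis $X_1,\ldots,X_n$ of the $(0,1)$-vector fields by
\begin{equation}\label{X}
\bar L_\alpha=\sum_\beta(L_\beta a_\alpha)X_\beta.
\end{equation}

\section{Partial rigidity for degenerate mappings}

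For $(J,s)\in\bZ_+^n\times\bZ_+$, put $F_{J,s}:=L^JT^sF$. By a \emph{combination} we mean a finite linear combination whose coefficients are smooth functions on $U$. We write $e_1,\ldots,e_n$ for the unit multi-indices.

\subsection{A commutation identity}

\begin{Lem}\label{identity}
For all $J$, $s$ and $\beta$,
\[
X_\beta F_{J,s}=J_\beta F_{J-e_\beta,s+1}+R,
\]
where the first term is omitted if $J_\beta=0$, and $R$ is a combination of those $F_{K,t}$ for which either $t\leq s$, or $t=s+1$ and $|K|\leq|J|-2$.
\end{Lem}

\begin{proof}
Since $F$ is CR, \eqref{Lbar} gives $S_\alpha F=a_\alpha TF$. Apply $L^JT^s$, which commutes with $S_\alpha$. By the Leibniz rule,
\[
S_\alpha F_{J,s}=a_\alpha F_{J,s+1}+\sum_\beta J_\beta(L_\beta a_\alpha)F_{J-e_\beta,s+1}+R_\alpha,
\]
with $R_\alpha$ of the form allowed for $R$. The first term on the right equals $a_\alpha TF_{J,s}$. Moving it to the left and using \eqref{Lbar} and \eqref{X}, we get
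\[
\sum_\beta(L_\beta a_\alpha)\bigl(X_\beta F_{J,s}-J_\beta F_{J-e_\beta,s+1}\bigr)=R_\alpha.
\]
Now invert the matrix $(L_\beta a_\alpha)$.
\end{proof}

\subsection{Proof of Theorem~\ref{General}}

Order the multi-indices first by length and then lexicographically. This order, written $K\prec J$, is unaffected by adding the same multi-index to both sides. Order the pairs by
\[
(K,t)\prec(J,s)\quad\Longleftrightarrow\quad t<s,\ \text{ or }\ t=s\text{ and }K\prec J.
\]
This is a well-ordering of $\bZ_+^n\times\bZ_+$. We denote pairs by $\mu$ and $\nu$.

We select a set $B$ of pairs by Gaussian elimination, starting from $B=\emptyset$. Take the least $\mu$, if there is one, such that at some point $p\in U$ the vector $F_\mu(p)$ is not in the span of the $F_\nu(p)$, $\nu\in B$. Add $\mu$ to $B$, and shrink $U$ to a connected neighborhood of $p$ on which the selected vectors remain independent. Then repeat. The pairs are selected in increasing order, and the process stops after at most $N+2$ steps. At the end,
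\begin{itemize}
\item[(i)] the vectors $F_\nu(p)$, $\nu\in B$, are linearly independent for every $p\in U$;
\item[(ii)] every $F_\mu$ is a combination of the $F_\nu$ with $\nu\in B$ and $\nu\preceq\mu$.
\end{itemize}
The coefficients in (ii) are smooth by (i) and Cramer's rule. It follows from (i) and (ii) that $\mu\notin B$ if and only if $F_\mu$ is a combination of the $F_\nu$ with $\nu\prec\mu$.

Let $W(p)$ be the span of the $F_\nu(p)$, $\nu\in B$. By Lemma~\ref{identity} and (ii), the derivatives of these $F_\nu$ along the frame $L_\alpha$, $X_\beta$, $T$ again take values in $W$. Hence the nowhere vanishing multivector $\Omega:=\bigwedge_{\nu\in B}F_\nu$ satisfies $d\Omega=\lambda\,\Omega$ for a scalar $1$-form $\lambda$. The line $\bC\Omega$ is therefore constant on $U$, and so is $W$. Since $F=(1,f)$ takes values in $W$,
\begin{equation}\label{plane}
f(U)\subset\{Z\colon(1,Z)\in W\},\quad\text{a complex plane of dimension }\#B-1.
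\end{equation}
It remains to count $B$, for which we need the following lemma.

\begin{Lem}\label{exchange}
If $(J,s+1)\in B$, then $(J+e_\beta,s)\in B$ for every $\beta$.
\end{Lem}

\begin{proof}
Suppose that $(J+e_\beta,s)\notin B$, so that there is a relation
\[
F_{J+e_\beta,s}=\sum_{(K,t)\prec(J+e_\beta,s)}c_{K,t}F_{K,t}.
\]
Apply $X_\beta$ to it, and compute modulo combinations of the $F_\nu$ with $\nu\prec(J,s+1)$. These include every $F_{K,t}$ with $t\leq s$, and every $F_{K,s+1}$ with $|K|<|J|$.

By Lemma~\ref{identity}, the left side becomes $(J_\beta+1)F_{J,s+1}$. On the right, the terms $(X_\beta c_{K,t})F_{K,t}$ drop out, and so do the $X_\beta F_{K,t}$ with $t<s$. If $t=s$, then $K\prec J+e_\beta$, so $|K|\leq|J|+1$ and $X_\beta F_{K,s}$ reduces to $K_\beta F_{K-e_\beta,s+1}$. This drops out too, since either $K_\beta=0$ or $K-e_\beta\prec J$.

Thus $F_{J,s+1}$ is a combination of its predecessors, and $(J,s+1)\notin B$.
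\end{proof}

Put $B_{l,s}:=\{J\colon |J|=l,\ (J,s)\in B\}$. By (i) and (ii), the vectors $F_{J,0}(p)$ with $(J,0)\in B$ and $|J|\leq l$ form a basis of $V_l(p)$. Hence $\#B_{l,0}=h_l$ for $l\geq2$. Set $k_l:=0$ for $l>l_0$, so that \eqref{cond} holds for every $l\geq2$. We claim that
\begin{equation}\label{count}
\#B_{l-1,1}\leq k_l\qquad(l\geq2).
\end{equation}
Otherwise, choose distinct $J^0,\ldots,J^{k_l}\in B_{l-1,1}$. By Lemma~\ref{exchange}, each of the $n$-element sets
\[
A_j:=\{J^j+e_1,\ldots,J^j+e_n\}
\]
is contained in $B_{l,0}$. Two of these sets share at most one element, because an equation $J^i-J^j=e_\alpha-e_\beta\neq0$ determines $\alpha$ and $\beta$. So $A_j$ has at least $n-j$ elements outside $A_0\cup\cdots\cup A_{j-1}$. This gives $h_l\geq\sum_{j=0}^{k_l}(n-j)$, contrary to \eqref{cond}, and proves \eqref{count}.

Next, $B$ contains no pair $(J,s)$ with $s\geq2$. If it did, repeated use of Lemma~\ref{exchange} would give a pair $(K,2)\in B$, and then $n$ elements $K+e_\beta$ of $B_{|K|+1,1}$. This contradicts \eqref{count}, since every $k_l$ is less than $n$.

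Finally, $B_{0,0}$ and $B_{0,1}$ have at most one element each, and $B_{1,0}$ has at most $n$. Therefore
\[
\#B\leq n+2+\sum_{l\geq2}\bigl(\#B_{l,0}+\#B_{l-1,1}\bigr)\leq n+2+\sum_{l=2}^{l_0}(h_l+k_l).
\]
By Section~\ref{prelim}, the plane in \eqref{plane} contains $f(M)$. This proves Theorem~\ref{General}, and with it Theorem~\ref{Main}. \qed

\section{An example illustrating Theorem~\ref{General}}\label{example}

The following mappings iterate a construction of D'Angelo \cite{DAn88}; compare the two examples in the introduction of \cite{Ebe13}. Let $n\geq2$, write $Z=(z_1,\ldots,z_n,w)$, and define
\[
f_1(Z):=Z,\qquad
f_m(Z):=\Bigl(z_2,\ldots,z_n,w,\frac{z_1}{\sqrt2},\frac{z_1}{\sqrt2}\,f_{m-1}(Z)\Bigr)\quad(m\geq2).
\]
By induction, $f_m$ sends $\bS^n$ into the unit sphere of $\bC^{m(n+1)}$. Its components are nonzero multiples of the distinct nonconstant monomials $z_1^jz_\alpha$ and $z_1^jw$, $0\leq j<m$. No nonzero holomorphic polynomial vanishes on $\bS^n$, so $f_m(\bS^n)$ lies in no proper complex plane.

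Fix $m\geq2$ and a point $p\in\bS^n$ with $w\neq0$. With $\rho=\|Z\|^2-1$, the coefficients of the $L_\alpha$ in \eqref{frame} are annihilated by every $L_\beta$. Hence the $L^JF(p)$ are the $z$-derivatives at $p$ of the restriction of $F=(1,f_m)$ to the complex tangent hyperplane at $p$. On this hyperplane $w$ is an affine function of $z$, so the components of $F$ span the space of polynomials with basis
\[
1,\qquad z_1^jz_\alpha\quad(0\leq j<m,\ 1\leq\alpha\leq n).
\]
This space is invariant under translations. Consequently $\dim V_l(p)$ is the number of these monomials of degree at most $l$, namely $1+n\min(l,m)$.

Thus $h_l=n$ for $2\leq l\leq m$ and $h_l=0$ for $l>m$. We may take $l_0=m$ and $k_2=\cdots=k_m=1$, so that $k=m-1$. Theorem~\ref{General} gives the bound
\[
n+1+(m-1)(n+1)=m(n+1),
\]
which is attained. For $m>n$ we have $k\geq n$, so these mappings are not covered by Theorem~\ref{Main}.

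\end{document}
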